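\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Unique continuation for the Camassa--Holm equation]{Unique continuation for pairs of Camassa--Holm solutions via de~Branges theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Camassa--Holm equation, unique continuation, de Branges spaces}
\subjclass[2020]{Primary 35B60, 37K15; Secondary 34A55, 46E22.}

\begin{abstract}
We use de Branges' ordering theorem to prove that two conservative solutions of the Camassa--Holm equation are identical if they agree on a space-time set of positive measure, or if they share the path of one particle and the pressure along it. We also show that two distinct classical solutions cannot approach each other at an exponential rate greater than one at spatial infinity.
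\end{abstract}

\maketitle

\section{Introduction}

This article deals with real-valued solutions of the Camassa--Holm equation \cite{CH}
\begin{align}\label{eqCH}
 u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2,
\end{align}
where $x\in\R$, the time $t$ runs through an open interval $I$, and the pressure $P$ is bounded in $x$. The question is whether two solutions that coincide on a small part of $I\times\R$ must coincide everywhere. For open sets, this was established by Saut and Scheurer \cite{SS} for the Korteweg--de Vries equation and by Kenig, Ponce and Vega \cite{KPV} for the Benjamin--Ono equation. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} proved a counterpart at spatial infinity for the former equation, and Zhang \cite{Zh} had already approached such questions by inverse scattering.

For \eqref{eqCH}, the corresponding theorems compare a solution with zero. Linares and Ponce \cite{LP1} proved that a strong solution which vanishes on an open set is trivial. Himonas, Misio\l{}ek, Ponce and Zhou \cite{HMPZ} showed that a nontrivial strong solution cannot decay faster than $\E^{-x}$ at two different times. Both proofs rest on the sign of $u^2+\frac12u_x^2$. This sign is lost on passing to the difference of two solutions, even when the second one is a nonzero constant. We refer to the survey \cite{LP2} for a discussion of the problem for two solutions, which to the best of our knowledge has remained open.

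Here we solve this problem by inverse spectral theory. The guiding idea is that of Eckhardt \cite{E1}: two operators with the same spectral measure give rise to two chains of de Branges spaces in one $L^2$ space, and the ordering theorem forces these chains to agree. Identifying the chains needs no high energy asymptotics. This matters because the weight $\omega=u-u_{xx}$ in the isospectral problem
\begin{align}\label{eqISP}
 -f''+\tfrac14f=z\,\omega f
\end{align}
is in general only a distribution without a sign. Inverse uniqueness theorems for \eqref{eqISP} are due to Bennewitz, Brown and Weikard \cite{BBW}, Eckhardt \cite{E2}, Eckhardt and Teschl \cite{ET}, and Eckhardt and Kostenko \cite{EK}. It is also classical that Weyl functions evolve by Riccati equations (see e.g.\ \cite{GH}). Our contribution is to recover complete spectral data from local information. This is possible because the Weyl functions are analytic at $z=0$, whereas the time part of the Lax pair has a pole there.

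Section~\ref{secdB} collects what we need from de Branges' theory, and Section~\ref{secW} attaches two Weyl functions to each particle of a conservative solution. Section~\ref{secUC} contains the main results. Two conservative solutions are equal as soon as they agree on a set of positive measure, and also as soon as they share one particle path and the pressure along it for a short time. No smoothness, sign or decay conditions are imposed, while for general weak solutions the first statement is false. In Section~\ref{secInf} we treat continuation from infinity, for solutions in $H^3$. There the ordering theorem is applied at a singular endpoint, as in \cite{E1}.

Let us finally comment on related equations. Since we allow nonzero backgrounds, the substitution $u(t,x-\kappa t)+\kappa$ carries Section~\ref{secUC} over to the equation with the linear dispersion term $2\kappa u_x$. If the equality in \eqref{eqL3} below is relaxed to $y_\xi h\geq U_\xi^2$, one obtains the two-component Camassa--Holm system. The proofs in Sections~\ref{secW} and~\ref{secUC} still apply, provided that in Theorem~\ref{thmMain} the energy densities are assumed to agree on the given set as well. Our method depends on the Lax pair, and we make no claim about the other members of the $b$-family.

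\section{De Branges spaces and canonical systems}\label{secdB}

A meromorphic function on the upper half-plane $\C^+$ has bounded type if it is a ratio of two bounded analytic functions. Such functions form a field. It contains the Herglotz functions and all entire functions of order less than one (see \cite[Lecture~16]{Lev}).

Let $\alpha$, $\beta$ be real entire functions such that the kernel
\begin{align}\label{eqK}
 K(\zeta,z)=\frac{\beta(z)\alpha(\zeta)^\ast-\alpha(z)\beta(\zeta)^\ast}{z-\zeta^\ast}
\end{align}
satisfies $K(z,z)>0$ for $z\in\C^+$. Then $E=\alpha-\I\beta$ is called a de Branges function, and $K$ is the reproducing kernel of a Hilbert space of entire functions, the de Branges space of $E$; see \cite[Theorems~19 and~21]{dB}. The ordering theorem \cite[Theorem~35]{dB} reads as follows.

\begin{theorem}\label{thmOrd}
Let $E_1$, $E_2$ be de Branges functions without real zeros whose spaces lie isometrically in the same space $L^2(\R;\rho)$. If $E_1/E_2$ has bounded type in $\C^+$, then one of the two spaces contains the other.
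\end{theorem}

At a regular endpoint we can use its best known consequence. A Hamiltonian on $[a,\infty)$ is a locally integrable function $H$ with values in the real symmetric non-negative $2\times2$ matrices, whose trace is positive almost everywhere and not integrable. For $z\in\C^+$, the canonical system
\begin{align}\label{eqCS}
 Y'=z\begin{pmatrix}H_{12}&H_{22}\\-H_{11}&-H_{12}\end{pmatrix}Y
\end{align}
has, up to multiples, exactly one nontrivial solution with $\int_a^\infty Y^\ast HY<\infty$. The Weyl function $Y_2(a)/Y_1(a)$ formed with this solution is analytic in $\C^+$, unless it is identically infinite. The next result is de Branges' uniqueness theorem; see \cite{dB} and \cite[Chapter~5]{Rem}.

\begin{theorem}\label{thmCS}
If Hamiltonians $H_1$ on $[a_1,\infty)$ and $H_2$ on $[a_2,\infty)$ have the same Weyl function, then there is an increasing bijection $\eta:[a_1,\infty)\to[a_2,\infty)$ such that $\int_{a_1}^\xi H_1=\int_{a_2}^{\eta(\xi)}H_2$ for all $\xi\geq a_1$.
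\end{theorem}

\section{Weyl functions of conservative solutions}\label{secW}

We work in Lagrangian variables $(t,\xi)\in I\times\R$. A \emph{conservative solution} consists of real functions $y,U\in C^1(I;W^{1,\infty}_{\loc})$, $P,Q\in C(I;W^{1,\infty}_{\loc})$ and $h\in C^1(I;L^\infty_{\loc})$ with
\begin{gather}
 y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi,\label{eqL1}\\
 P_\xi=Qy_\xi,\qquad Q_\xi=(P-U^2)y_\xi-\tfrac12h,\label{eqL2}\\
 y_\xi\geq0,\qquad h\geq0,\qquad y_\xi+h>0,\qquad y_\xi h=U_\xi^2.\label{eqL3}
\end{gather}
We also require that each $y(t,\cdot\,)$ maps $\R$ onto $\R$, and that $U$, $P$, $Q$ are bounded on $J\times\R$ for every compact interval $J\subset I$. Here $y(\,\cdot\,,\xi)$ is the path of the particle with label $\xi$, and $P(\,\cdot\,,\xi)$ is the pressure along it. The velocity field is given by $u(t,y(t,\xi))=U(t,\xi)$. The energy measure $\mu(t)$ is the image of $h\,d\xi$ under $y(t,\cdot\,)$; its absolutely continuous part is $u_x^2\,dx$. Two solutions are called \emph{equal} if they have the same $u$ and $\mu$.

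This is the standard description of solutions that are continued conservatively through wave breaking. It covers the global solutions with data in $H^1(\R)$ from \cite{BC,HR1}, the periodic ones from \cite{HR2}, and those with nonzero limits at infinity from \cite{GHR}. It also covers every solution of \eqref{eqCH} in $L^\infty_{\loc}(I;W^{1,\infty}(\R))$, and hence all strong solutions. For these, one takes $y$ to be the flow of $u$ and $h=U_\xi^2/y_\xi$.

Integrating the derivative of $\E^{\mp y}(P\pm Q)$, computed from \eqref{eqL2}, gives
\begin{align}\label{eqPQ}
 P(\xi)\pm Q(\xi)=\pm\int_\xi^{\pm\infty}\E^{-|y(\eta)-y(\xi)|}\big(U^2y_\eta+\tfrac12h\big)\,d\eta .
\end{align}
The two halves of the Lax pair, written for the quantity $m=f'/f-zu_x$, are the Riccati equations
\begin{align}
 m_\xi&=\mathcal X(m):=\big(\tfrac14-zU\big)y_\xi-z^2h-2zU_\xi m-y_\xi m^2,\label{eqX}\\
 m_t&=\mathcal T(m):=\frac{m^2-\frac14}{2z}+\frac U2-z(U^2-P).\label{eqT}
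\end{align}
They are compatible in the sense that
\begin{align}\label{eqComp}
 \partial_\xi\mathcal T+\mathcal X\,\partial_m\mathcal T=\partial_t\mathcal X+\mathcal T\,\partial_m\mathcal X.
\end{align}
Indeed, both sides are cubic polynomials in $m$. Their coefficients agree by \eqref{eqL1}, \eqref{eqL2} and the resulting identities $y_{\xi t}=U_\xi$ and $U_{\xi t}=(U^2-P)y_\xi+\frac12h$.

\begin{lemma}\label{lemW}
For every compact interval $J\subset I$ there is an $r>0$ with the following property. For $t\in J$ and $|z|<r$, equation \eqref{eqX} has exactly one solution $m_\pm(z,t,\cdot\,)$ on $\R$ with $|m_\pm\pm\frac12|\leq\frac14$. It obeys $|m_\pm\pm\frac12|\leq\frac18$, is analytic in $z$, and its Taylor series $\sum_kc_k^\pm z^k$ begins with
\begin{align}\label{eqCoef}
 c_0^\pm=\mp\tfrac12,\qquad c_1^\pm=\pm U,\qquad c_2^\pm=2Q\pm(2P-U^2).
\end{align}
Moreover, $m_\pm$ satisfies \eqref{eqT} for $0<|z|<r$ and $t$ in the interior of $J$.
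\end{lemma}

\begin{proof}
The equations \eqref{eqL2}, \eqref{eqL3} and \eqref{eqX} are preserved when the signs of $\xi$, $y$, $Q$ and $m$ are reversed. For the statements at a fixed time it is thus enough to consider $m_+=v-\frac12$. A bounded function $v$ gives a solution of \eqref{eqX} precisely when
\begin{align}\label{eqFix}
 v(\xi)=\int_\xi^\infty\E^{y(\xi)-y(\eta)}\Big(v^2y_\eta+z\big(Uy_\eta-U_\eta+2vU_\eta\big)+z^2h\Big)d\eta.
\end{align}
The integral of $\E^{y(\xi)-y(\eta)}y_\eta$ equals one, and that of $\E^{y(\xi)-y(\eta)}h$ is bounded by \eqref{eqPQ}. Furthermore, $2|U_\eta|\leq y_\eta+h$. Hence, on the ball $\|v\|_\infty\leq\frac14$, the right-hand side of \eqref{eqFix} is bounded by $\|v\|_\infty^2+C|z|$ and has Lipschitz constant at most $\frac12+C|z|$, where $C$ depends only on $J$. For small $z$ it is therefore a contraction which also preserves the ball of radius $\frac18$. Its fixed point is analytic in $z$. Comparing powers of $z$ in \eqref{eqFix}, integrating by parts and using \eqref{eqPQ} yields \eqref{eqCoef}.

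Now fix $z\neq0$ and $t_0$, and let $\tilde m$ solve \eqref{eqT} with the initial value $m_\pm(z,t_0,\cdot\,)$. Since $U$ and $P$ are bounded, $\tilde m$ exists and satisfies $|\tilde m\pm\frac12|\leq\frac14$ for all $\xi$ when $t$ is close to $t_0$. By \eqref{eqComp}, the function $D=\tilde m_\xi-\mathcal X(\tilde m)$ obeys $D_t=z^{-1}\tilde mD$. It vanishes at $t_0$ and hence for nearby times. The uniqueness of $m_\pm$ now gives $\tilde m=m_\pm$.
\end{proof}

We call $m_\pm(\,\cdot\,,t,\xi)$ the Weyl functions of the particle $\xi$. Comparing coefficients in \eqref{eqT} gives the recursion on which everything depends:
\begin{align}\label{eqRec}
 \mp\tfrac12c_{k+1}^\pm=\partial_tc_k^\pm-\tfrac12\sum_{j=1}^kc_j^\pm c_{k+1-j}^\pm,\qquad k\geq2.
\end{align}

\begin{corollary}\label{corODE}
The functions $c_k^\pm$, $P$ and $Q$ are locally Lipschitz in $(t,\xi)$. For fixed $\xi$, the functions $y$, $U$, $P$, $Q$ are real-analytic in $t$, and the Weyl functions at one time determine the Weyl functions at all times.
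\end{corollary}

\begin{proof}
By \eqref{eqCoef} we have
\begin{align}\label{eqUP}
 U=c_1^+,\qquad P=\tfrac14(c_2^+-c_2^-)+\tfrac12U^2,\qquad Q=\tfrac14(c_2^++c_2^-).
\end{align}
The first claim thus follows from \eqref{eqX}, \eqref{eqT} and Cauchy's formula on the circle $|z|=r/2$. Next, let $\mathcal A$ be the Banach algebra of bounded analytic functions on the disc $|z|<r$. The map $F\mapsto(F-F(0))/z$ is a bounded operator on $\mathcal A$, and $m_\pm(0)^2=\frac14$. Together with \eqref{eqUP}, this turns \eqref{eqT} into an autonomous differential equation for $(m_+,m_-)$ in $\mathcal A^2$ with a continuous polynomial right-hand side. Solutions of such an equation are real-analytic and are determined by their value at one time.
\end{proof}

At a fixed time, the following theorem is in substance the uniqueness theorem for indefinite strings from \cite{EK}. We include the short reduction to Theorem~\ref{thmCS}. From now on, the two solutions under comparison are distinguished by the subscripts $1$ and $2$.

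\begin{theorem}\label{thmInv}
Consider two conservative solutions on $I$. Suppose that, at some time, two particles $\xi_1$ and $\xi_2$ of the respective solutions have the same position and the same Weyl functions $m_\pm$. Then the solutions are equal.
\end{theorem}

\begin{proof}
By Corollary~\ref{corODE}, the two particles have the same Weyl functions at all times. Hence they have the same velocity and the same path. Fix a time, denote the common position by $x_0$, and for either solution put
\begin{align*}
 H=\begin{pmatrix}\E^{-y}(h+2UU_\xi+U^2y_\xi)&U_\xi+Uy_\xi\\U_\xi+Uy_\xi&\E^yy_\xi\end{pmatrix},\qquad q=\E^{-y}\Big(\frac vz-U\Big),
\end{align*}
where $v=m_++\frac12$. Since $\det H=y_\xi h-U_\xi^2$, it follows from \eqref{eqL3} that $H$ is a Hamiltonian on $[\xi_i,\infty)$. Equation \eqref{eqX} becomes
\begin{align*}
 q_\xi=-z\big(H_{11}+2H_{12}q+H_{22}q^2\big).
\end{align*}
Therefore the vector $Y$ with components $Y_1=\exp\int_{\xi_i}^\xi(zU_\eta+vy_\eta)\,d\eta$ and $Y_2=qY_1$ solves \eqref{eqCS}. For small $z\in\C^+$ we have $|Y_1|\leq C\E^{y/8}$, and so
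\begin{align*}
 Y^\ast HY\leq C\E^{-3y/4}(y_\xi+h).
\end{align*}
This is integrable over $[\xi_i,\infty)$ by \eqref{eqPQ}. Thus $q(\xi_i)$ is the Weyl function of $H$ for small $z\in\C^+$, and by analyticity the two Hamiltonians have the same Weyl function.

Let $\eta$ be the bijection from Theorem~\ref{thmCS}. The lower right entries show that $y_1=y_2\circ\eta$. Since $\E^yH_{12}=(\E^yU)_\xi$ and the two particles have the same velocity, the off-diagonal entries then give $U_1=U_2\circ\eta$. The upper left entries finally show that $\eta$ maps $h_1\,d\xi$ to $h_2\,d\xi$. Hence $u_1=u_2$ on $[x_0,\infty)$, and the labels to the right of $\xi_1$ and $\xi_2$ make the same contribution to $\mu_1$ and $\mu_2$. The reflected argument, based on $m_-$, deals with the labels to the left.
\end{proof}

\section{Unique continuation}\label{secUC}

We can now answer the question raised in the introduction.

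\begin{theorem}\label{thmMain}
If the velocity fields of two conservative solutions on $I$ agree on a subset of $I\times\R$ with positive Lebesgue measure, then the solutions are equal.
\end{theorem}

\begin{proof}
We first transfer Lagrangian derivatives to Eulerian ones. For one of the solutions, let $\xi(t,x)$ be the smallest label with $y(t,\xi)=x$, and write $F^\flat(t,x)=F(t,\xi(t,x))$. We claim that, for locally Lipschitz $F$, the function $F^\flat$ is differentiable almost everywhere with
\begin{align}\label{eqChain}
 (\partial_t+u\partial_x)F^\flat=(F_t)^\flat,\qquad\partial_xF^\flat=(F_\xi/y_\xi)^\flat.
\end{align}
The map $(t,\xi)\mapsto(t,y(t,\xi))$ is locally Lipschitz and onto. By the area formula, null sets and the set where $y_\xi=0$ have null images under it. Hence, for almost every $(t_0,x_0)$, both $y$ and $F$ are differentiable at $(t_0,\xi_0)$, where $\xi_0=\xi(t_0,x_0)$, and $y_\xi>0$ there. With the derivatives of $y$ taken at this point, put
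\begin{align*}
 \xi^\ast=\xi_0+\frac{x-x_0-y_t(t-t_0)}{y_\xi},\qquad d=|t-t_0|+|x-x_0|.
\end{align*}
For each $\varepsilon>0$ we have $y(t,\xi^\ast\pm\varepsilon d)-x=\pm\varepsilon y_\xi d+o(d)$. As $y$ is monotone in $\xi$, this forces $\xi(t,x)=\xi^\ast+o(d)$, and \eqref{eqChain} follows from the chain rule.

Let $\Omega$ be the set where $u_1=u_2$. Call a Lagrangian quantity $F$ \emph{shared} if $F_1^\flat=F_2^\flat$ almost everywhere on $\Omega$. Two functions that agree almost everywhere on $\Omega$ and are differentiable almost everywhere have the same gradient at almost all points of $\Omega$, by the Lebesgue density theorem. So \eqref{eqChain} shows that if $F$ is locally Lipschitz and shared, then $F_t$ and $F_\xi/y_\xi$ are shared.

The velocity $U$ is shared by assumption. Hence so are $Q=-U_t$ and $U_\xi/y_\xi$, and consequently
\begin{align*}
 P=\frac{Q_\xi}{y_\xi}+U^2+\frac12\Big(\frac{U_\xi}{y_\xi}\Big)^2.
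\end{align*}
By \eqref{eqCoef}, the coefficients $c_0^\pm$, $c_1^\pm$ and $c_2^\pm$ are shared. By Corollary~\ref{corODE}, the recursion \eqref{eqRec} and induction, all $c_k^\pm$ are shared. Since $\Omega$ has positive measure, it contains a point at which all these countably many coefficients agree. Theorem~\ref{thmInv} applies at this point.
\end{proof}

In particular, every level set of a non-constant conservative solution has measure zero. The theorem cannot be extended to all weak solutions. The stumpons found by Lenells \cite{Len} are non-constant travelling weak solutions with a plateau, so they agree with a constant solution on an open set. This is consistent with the result of Galtung and Grunert \cite{GG} that they are not conservative.

Following a single particle gives an even smaller set of determining data.

\begin{theorem}\label{thmPath}
Consider two conservative solutions on $I$ and two labels $\xi_1$, $\xi_2$. If
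\begin{align*}
 y_1(t,\xi_1)=y_2(t,\xi_2)\quad\text{and}\quad P_1(t,\xi_1)=P_2(t,\xi_2)
\end{align*}
for all $t$ in a set that has an accumulation point in $I$, then the solutions are equal.
\end{theorem}

\begin{proof}
By Corollary~\ref{corODE}, both identities hold on all of $I$. The two particles then also have the same $U=y_t$ and $Q=-y_{tt}$. By \eqref{eqCoef} and \eqref{eqRec} they have the same Weyl functions, and Theorem~\ref{thmInv} applies.
\end{proof}

The pressure cannot be left out, because all odd solutions have a particle resting at the origin. As it turns out, they are the only solutions with such a particle.

\begin{corollary}\label{corOdd}
If some particle of a conservative solution rests at $x_0$ during a time interval, then $u(t,x_0-x)=-u(t,x_0+x)$ for all $t\in I$ and $x\in\R$. In particular, this holds for every strong solution with $u(t,x_0)=0$ for all $t$ in an interval.
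\end{corollary}

\begin{proof}
The functions $2x_0-y$, $-U$, $P$, $-Q$, $h$, evaluated at $(t,-\xi)$, form another conservative solution. It has a particle at rest at $x_0$ with the same pressure, so Theorem~\ref{thmPath} applies.
\end{proof}

\section{Unique continuation from infinity}\label{secInf}

We now move the point of observation to $+\infty$. Only the difference of the two solutions will be assumed to decay rapidly, so this endpoint is singular for each of them. In place of Theorem~\ref{thmCS} we therefore use Theorem~\ref{thmOrd} directly. The de Branges spaces below and the comparison of the two chains are modelled on \cite{E1,E2,ET}. The additional step is Lemma~\ref{lemS}, which obtains the bounded type condition from the decay of the difference alone.

Let $\omega\in H^1(\R)$ be real and denote its support by $\Sigma$. We equip $H^1(\R)$ with the norm given by
\begin{align*}
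 \|f\|^2=\int_\R|f'|^2+\tfrac14|f|^2\,dx=\int_\R\big|f'-\tfrac12f\big|^2dx.
\end{align*}
The formula $\spr{Rf}{g}=\int\omega fg^\ast$ defines a compact self-adjoint operator $R$, whose kernel consists of the functions that vanish on $\Sigma$. The same formula defines compact self-adjoint operators on $H_0^1$ of any half-line. Their resolvents are meromorphic. Clearing the poles, one finds nontrivial solutions $\phi(z,\cdot\,)$ and $\psi(z,\cdot\,)$ of \eqref{eqISP}, real entire in $z$, which lie in $H^1$ near $+\infty$ and near $-\infty$, respectively. We normalize $\phi(0,x)=\E^{-x/2}$.

The nonzero eigenvalues of $R$ are the numbers $1/\lambda$, where $\lambda$ is a zero of the Wronskian $W=\phi\psi'-\phi'\psi$. At such a zero we have $\psi(\lambda,\cdot\,)=\gamma_\lambda\phi(\lambda,\cdot\,)$ with $\gamma_\lambda\neq0$, and the Lagrange identity gives
\begin{align}\label{eqNorm}
 \dot W(\lambda)=-\int_\R\omega(x)\phi(\lambda,x)\psi(\lambda,x)\,dx=-\frac{\gamma_\lambda}\lambda\|\phi(\lambda,\cdot\,)\|^2.
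\end{align}
The spectral measure is $\rho=\sum_\lambda\|\phi(\lambda,\cdot\,)\|^{-2}\delta_\lambda$.

For $c\in\R$ put $\alpha(z)=z\phi(z,c)$ and $\beta(z)=\phi'(z,c)-\frac12\phi(z,c)$. An integration by parts shows that the kernel \eqref{eqK} equals
\begin{align}\label{eqKc}
 K(\zeta,z,c)=\int_c^\infty\big(\phi'-\tfrac12\phi\big)(z,x)\,\big(\phi'-\tfrac12\phi\big)(\zeta,x)^\ast\,dx.
\end{align}
Thus $E(\,\cdot\,,c)=\alpha-\I\beta$ is a de Branges function, and it has no real zeros. We denote its space by $B(c)$ and note that, by \eqref{eqK},
\begin{align}\label{eqK0}
 K(0,z,c)=\E^{-c/2}\phi(z,c),\qquad K(0,0,c)=\E^{-c}.
\end{align}

\begin{lemma}\label{lemEmb}
For every $c\in\Sigma$, the space $B(c)$ lies isometrically in $L^2(\R;\rho)$.
\end{lemma}

\begin{proof}
Let $e_z(x)=\phi(z,x)$ for $x\geq c$ and $e_z(x)=\phi(z,c)\E^{(x-c)/2}$ for $x<c$. Then $\spr{e_z}{e_\zeta}=K(\zeta,z,c)$, and $\spr{e_z}{\phi(\lambda,\cdot\,)}=K(\lambda,z,c)$ for every zero $\lambda$ of $W$. The distribution $-e_z''+\frac14e_z$ is a measure carried by $\Sigma$, so $e_z$ is orthogonal to the kernel of $R$. Parseval's identity therefore gives
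\begin{align*}
 \int_\R K(\zeta,\lambda,c)K(z,\lambda,c)^\ast d\rho(\lambda)=K(\zeta,z,c).
\end{align*}
The claim follows because the reproducing kernels span a dense subspace of $B(c)$ and point evaluations are continuous.
\end{proof}

Now let $\omega_1$, $\omega_2$ be two such weights, and suppose that for some $\theta>1$
\begin{align}\label{eqDecay}
 |\omega_1(x)-\omega_2(x)|\leq C\E^{-\theta x},\qquad x\geq0.
\end{align}
Let $T_i(z,x)$ be the matrix that maps $(f(0),f'(0))$ to $(f(x),f'(x))$ for the solutions of the $i$-th equation. Since $\omega_i\in L^2(\R)$, Gronwall's inequality bounds $T_i$ and its inverse by $C\exp(x/2+C|z|\sqrt x)$ for $x\geq0$. Hence the $x$-derivative of $T_1^{-1}T_2$ is integrable, and
\begin{align*}
 S(z)=\lim_{x\to\infty}T_1(z,x)^{-1}T_2(z,x)
\end{align*}
exists locally uniformly. It is real entire, has determinant one, and $S(0)$ is the identity matrix.

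Let $\phi_1$, $\psi_1$ be the solutions of the first equation whose Cauchy data at zero are obtained by applying $S$ to those of $\phi_2$, $\psi_2$. As $\phi_2$ is bounded near $+\infty$, the same estimates show that $\phi_1-\phi_2$ and its derivative are $O(\E^{(1-\theta)x+o(x)})$ there. So $\phi_1$ is an admissible choice of $\phi$ for the first equation, and we use it to define $\rho_1$, $E_1$ and $B_1$.

\begin{lemma}\label{lemS}
Suppose that $\psi_1(z,\cdot\,)$ lies in $H^1$ near $-\infty$ for all $z$ close to zero. Then $\rho_1=\rho_2$, and $E_1(\,\cdot\,,c_1)/E_2(\,\cdot\,,c_2)$ has bounded type in $\C^+$ for all $c_1,c_2\in\R$.
\end{lemma}

\begin{proof}
The Wronskian of $\psi_1$ with an admissible choice of $\psi$ is entire and vanishes near zero. Hence $\psi_1$ is itself admissible. Since $\det S=1$, the two equations have the same $W$ and the same constants $\gamma_\lambda$. Now \eqref{eqNorm} gives $\rho_1=\rho_2$.

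For the second claim we estimate the growth of $S$. Fix a nonreal $z$ and put $\Lambda=(1+|z|^2)/|\im z|$ and $\chi(x)=\phi_1(z,x)/\phi_2(z,x)$. Let $\sigma_x$ solve the second equation with $\sigma_x(x)=0$ and $\sigma_x'(x)=1$. The Wronskian $\phi_1\sigma_x'-\phi_1'\sigma_x$ has the derivative $z(\omega_1-\omega_2)\phi_1\sigma_x$. It equals $\phi_1(x)$ at $x$, and it tends to $\phi_2(x)$ at $+\infty$ by the definition of $S$. Thus
\begin{align}\label{eqVol}
 \chi(x)=1-z\int_x^\infty(\omega_1-\omega_2)(s)\,G_x(s)\,\chi(s)\,ds,\qquad G_x(s)=\frac{\sigma_x(s)\phi_2(s)}{\phi_2(x)}.
\end{align}
Here $G_x(s)$ is the diagonal of the Dirichlet Green's function on $(x,\infty)$. In other words, $G_x(s)=\spr{(1-zR_x)^{-1}k_s}{k_s}$, where $R_x$ is the analogue of $R$ on $H^1_0(x,\infty)$ for the weight $\omega_2$, and $k_s$ represents evaluation at $s$. Since $\|k_s\|^2=1-\E^{x-s}$ and $R_x$ is self-adjoint, we get
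\begin{align*}
 |zG_x(s)|\leq\Lambda\,(s-x).
\end{align*}
Because $\omega_i\to0$ at infinity, the Poincar\'e--Perron theorem gives $\phi_i'/\phi_i\to-\frac12$. So $|\chi(x)|=\E^{o(x)}$, and then $\chi$ is bounded on $[0,\infty)$ by \eqref{eqVol}. We may therefore iterate \eqref{eqVol}. With $s_0=0$ one has
\begin{align*}
 \int_{0<s_1<\dots<s_k}\prod_{j=1}^k(s_j-s_{j-1})\E^{-\theta s_j}\,ds=\frac1{\theta^{2k}(k!)^2},
\end{align*}
which leads to $|\chi(0)|\leq\exp(C\sqrt\Lambda)$ with $C$ independent of $z$. Exchanging the two equations gives the same bound for $1/\chi(0)$.

Let $n_{i,+}$ and $n_{i,-}$ be the logarithmic derivatives of $\phi_i$ and $\psi_i$ at $x=0$. An integration by parts shows that $\pm n_{i,\pm}/z$ are non-constant Herglotz functions. Hence $n_{i,\pm}$ and $(n_{i,+}-n_{i,-})^{\pm1}$ are $O(\Lambda^2)$. Moreover,
\begin{align*}
 S\binom1{n_{2,+}}=\chi(0)\binom1{n_{1,+}},\qquad S\binom1{n_{2,-}}=\frac1{\chi(0)}\,\frac{n_{2,+}-n_{2,-}}{n_{1,+}-n_{1,-}}\binom1{n_{1,-}},
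\end{align*}
where the second factor is dictated by $\det S=1$. It follows that $\log\|S(z)\|\leq C\sqrt\Lambda$. Averaging this subharmonic function over the disc with centre $z$ and radius $1+|z|$ yields $\log\|S(z)\|\leq C(1+|z|)^{1/2}$ on all of $\C$.

The Cauchy data of $\phi_1$ at $c_1$ arise from those of $\phi_2$ at $c_2$ by applying the matrix $T_1(z,c_1)S(z)T_2(z,c_2)^{-1}$. Its entries have order at most one half and thus bounded type. As $\phi_2'(z,c_2)/\phi_2(z,c_2)$ has bounded type too, so does the quotient in the claim.
\end{proof}

\begin{theorem}\label{thmInf}
Let $u_1,u_2\in C(I;H^3(\R))$ be solutions of \eqref{eqCH}, and suppose that for some $\theta>1$ their difference $w=u_1-u_2$ satisfies
\begin{align*}
 |w(t,x)|+|w_x(t,x)|+|w_{xx}(t,x)|\leq C\E^{-\theta x},\qquad t\in I,~x\geq0.
\end{align*}
Then $u_1=u_2$.
\end{theorem}

\begin{proof}
We begin by verifying the hypothesis of Lemma~\ref{lemS}. Restrict $t$ to a compact subinterval of $I$ and $z$ to a small disc about zero. For each solution, regard $n=m_-+zu_x$ as a function of $(t,x)$. It is bounded, equals $\frac12$ at $z=0$, and \eqref{eqX}, \eqref{eqT} turn into
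\begin{align}\label{eqn}
 n_x=\tfrac14-z\omega-n^2,\qquad n_t+(un)_x=\frac{n^2-\frac14}{2z}+\frac u2.
\end{align}
We claim that all Taylor coefficients $d_k$ of $n_1-n_2$ are $O(\E^{-\theta x})$ for $x\geq0$, uniformly in $t$. We have $d_0=0$. Suppose that the claim holds for $d_0,\dots,d_{k-1}$. By the first equation in \eqref{eqn}, it then also holds for their $x$-derivatives, and $\partial_xd_k+d_k=O(\E^{-\theta x})$. Hence
\begin{align*}
 d_k=b(t)\E^{-x}+O(\E^{-\theta x})
\end{align*}
with a continuous function $b$. The coefficient of $z^{k-1}$ in the second equation now gives
\begin{align*}
 \partial_td_{k-1}=\tfrac12b(t)\E^{-x}+O(\E^{-\theta x}).
\end{align*}
Integrate this over an arbitrary time interval, multiply by $\E^x$ and let $x\to\infty$. One finds that $b=0$, which proves the claim.

Fix a time; then \eqref{eqDecay} holds. The function $f_i=\exp\int_0^xn_i$ solves the $i$-th equation \eqref{eqISP} and lies in $H^1$ near $-\infty$. The $k$-th Taylor coefficient of $f_1f_2$ is $O(x^k\E^x)$ as $x\to\infty$. So every Taylor coefficient of
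\begin{align*}
 f_1f_2'-f_1'f_2=f_1f_2(n_2-n_1)
\end{align*}
tends to zero. On the other hand, this Wronskian converges uniformly in $z$ to the determinant of the Cauchy data of $f_1$ at zero and the image under $S$ of those of $f_2$. This determinant thus vanishes for small $z$, and Lemma~\ref{lemS} applies.

We next show that $\omega_1=\omega_2$ on some half-line $(a,\infty)$. If one weight vanishes identically, then $\rho_1=\rho_2=0$ and so does the other. Otherwise, choose $a$ to the right of some point of $\Sigma_1$ and of some point of $\Sigma_2$. By Lemmas~\ref{lemEmb} and~\ref{lemS} and Theorem~\ref{thmOrd}, any two spaces $B_i(c)$ with $c\in\Sigma_i$, $i=1,2$, are ordered by inclusion. By \eqref{eqK0}, a larger value of $c$ gives a strictly smaller space.

Suppose there were a point $x>a$ in $\Sigma_1\setminus\Sigma_2$, and let $(c,c')$ be the component of $\R\setminus\Sigma_2$ that contains it. Then $c$ is finite and
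\begin{align*}
 B_2(c')\subsetneq B_1(x)\subsetneq B_2(c),
\end{align*}
where $B_2(c')=\{0\}$ if $c'=\infty$. On $(c,c')$, however, $\phi_2'-\frac12\phi_2$ is a multiple of $\E^{-x/2}$. By \eqref{eqKc}, the kernels of $B_2(c)$ and $B_2(c')$ then differ by a kernel of rank one. So the codimension is one, which is a contradiction. By symmetry, $\Sigma_1$ and $\Sigma_2$ agree to the right of $a$.

For $x\in\Sigma_1\cap\Sigma_2$, one of the functions $K_1(0,\cdot\,,x)$ and $K_2(0,\cdot\,,x)$ is an orthogonal projection of the other. They have the same norm by \eqref{eqK0}, so they are equal, which means that $\phi_1(z,x)=\phi_2(z,x)$. This holds in particular on the open set of all $x>a$ where one of the weights is nonzero. Differentiating twice, we obtain $\omega_1=\omega_2$ on that set and hence on $(a,\infty)$.

On this half-line $w$ is now a combination of $\E^{\pm x}$, so it vanishes because of its decay. Therefore the functions $m_+$ agree there, by \eqref{eqFix}. Moreover, $T_1^{-1}T_2=S$ on $(a,\infty)$. This gives $\psi_1=\psi_2$ there, so the functions $m_-$ agree as well. Theorem~\ref{thmInv} finishes the proof.
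\end{proof}

The condition $\theta>1$ is sharp. If $\omega$ has compact support initially, then $u=b(t)\E^{-x}$ for large $x$, so on a bounded time interval any two such solutions satisfy the hypothesis with $\theta=1$. Also note that, in contrast to \cite{HMPZ}, we use a whole interval of times. For positive multipeakons, $b(t)$ can be any finite sum $\sum_j\gamma_j\E^{p_jt}$ with positive parameters (see \cite{BSS}). Two different multipeakons may therefore agree near $+\infty$ at any prescribed finite set of times.

\begin{thebibliography}{99}

\bibitem{BSS} R.\ Beals, D.\ H.\ Sattinger and J.\ Szmigielski, {\em Multipeakons and the classical moment problem}, Adv.\ Math.\ {\bf 154} (2000), 229--257.

\bibitem{BBW} C.\ Bennewitz, B.\ M.\ Brown and R.\ Weikard, {\em Scattering and inverse scattering for a left-definite Sturm--Liouville problem}, J.\ Differential Equations {\bf 253} (2012), 2380--2419.

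\bibitem{dB} L.\ de Branges, {\em Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{BC} A.\ Bressan and A.\ Constantin, {\em Global conservative solutions of the Camassa--Holm equation}, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 183} (2007), 215--239.

\bibitem{CH} R.\ Camassa and D.\ D.\ Holm, {\em An integrable shallow water equation with peaked solitons}, Phys.\ Rev.\ Lett.\ {\bf 71} (1993), 1661--1664.

\bibitem{E1} J.\ Eckhardt, {\em Inverse uniqueness results for Schr\"odinger operators using de Branges theory}, Complex Anal.\ Oper.\ Theory {\bf 8} (2014), 37--50.

\bibitem{E2} J.\ Eckhardt, {\em Direct and inverse spectral theory of singular left-definite Sturm--Liouville operators}, J.\ Differential Equations {\bf 253} (2012), 604--634.

\bibitem{EK} J.\ Eckhardt and A.\ Kostenko, {\em The inverse spectral problem for indefinite strings}, Invent.\ Math.\ {\bf 204} (2016), 939--977.

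\bibitem{ET} J.\ Eckhardt and G.\ Teschl, {\em On the isospectral problem of the dispersionless Camassa--Holm equation}, Adv.\ Math.\ {\bf 235} (2013), 469--495.

\bibitem{EKPV} L.\ Escauriaza, C.\ E.\ Kenig, G.\ Ponce and L.\ Vega, {\em On uniqueness properties of solutions of the $k$-generalized KdV equations}, J.\ Funct.\ Anal.\ {\bf 244} (2007), 504--535.

\bibitem{GG} S.\ T.\ Galtung and K.\ Grunert, {\em Stumpons are non-conservative traveling waves of the Camassa--Holm equation}, Phys.\ D {\bf 433} (2022), 133196.

\bibitem{GH} F.\ Gesztesy and H.\ Holden, {\em Soliton Equations and Their Algebro-Geometric Solutions, Vol.~I}, Cambridge University Press, 2003.

\bibitem{GHR} K.\ Grunert, H.\ Holden and X.\ Raynaud, {\em Global conservative solutions to the Camassa--Holm equation for initial data with nonvanishing asymptotics}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 32} (2012), 4209--4227.

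\bibitem{HMPZ} A.\ A.\ Himonas, G.\ Misio\l{}ek, G.\ Ponce and Y.\ Zhou, {\em Persistence properties and unique continuation of solutions of the Camassa--Holm equation}, Comm.\ Math.\ Phys.\ {\bf 271} (2007), 511--522.

\bibitem{HR1} H.\ Holden and X.\ Raynaud, {\em Global conservative solutions of the Camassa--Holm equation---a Lagrangian point of view}, Comm.\ Partial Differential Equations {\bf 32} (2007), 1511--1549.

\bibitem{HR2} H.\ Holden and X.\ Raynaud, {\em Periodic conservative solutions of the Camassa--Holm equation}, Ann.\ Inst.\ Fourier {\bf 58} (2008), 945--988.

\bibitem{KPV} C.\ E.\ Kenig, G.\ Ponce and L.\ Vega, {\em Uniqueness properties of solutions to the Benjamin--Ono equation and related models}, J.\ Funct.\ Anal.\ {\bf 278} (2020), 108396.

\bibitem{Len} J.\ Lenells, {\em Traveling wave solutions of the Camassa--Holm equation}, J.\ Differential Equations {\bf 217} (2005), 393--430.

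\bibitem{Lev} B.\ Ya.\ Levin, {\em Lectures on Entire Functions}, Amer.\ Math.\ Soc., Providence, 1996.

\bibitem{LP1} F.\ Linares and G.\ Ponce, {\em Unique continuation properties for solutions to the Camassa--Holm equation and related models}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 148} (2020), 3871--3879.

\bibitem{LP2} F.\ Linares and G.\ Ponce, {\em On unique continuation for non-local dispersive models}, Vietnam J.\ Math.\ {\bf 51} (2023).

\bibitem{Rem} C.\ Remling, {\em Spectral Theory of Canonical Systems}, De Gruyter, Berlin, 2018.

\bibitem{SS} J.-C.\ Saut and B.\ Scheurer, {\em Unique continuation for some evolution equations}, J.\ Differential Equations {\bf 66} (1987), 118--139.

\bibitem{Zh} B.-Y.\ Zhang, {\em Unique continuation for the Korteweg--de Vries equation}, SIAM J.\ Math.\ Anal.\ {\bf 23} (1992), 55--71.

\end{thebibliography}

\end{document}
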